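# Complete asymptotics of the Fredholm determinant associated with the quantum Nonlinear Schrödinger equation at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature correlation function of local fields in the quantum nonlinear Schrödinger equation is expressed through a Fredholm determinant and its first minor, both depending on three functional parameters. We prove complete large time and long distance expansions of these two quantities for any coupling constant and either sign of the chemical potential. The leading coefficients are found explicitly.

## 1. Introduction

This paper gives the full asymptotic expansion of a Fredholm determinant which arises in the theory of the one-dimensional Bose gas away from the free fermion point. We begin with the model. Its Hamiltonian is

$$
H=\int dx\,\bigl(\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi-h\,\Psi^\dagger\Psi\bigr),\qquad 0<c<\infty ,
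$$

where $\Psi,\Psi^\dagger$ are canonical Bose fields. Equilibrium at temperature $T$ is described by the Yang–Yang equation [1] and the Fermi weight:

$$
\varepsilon(\lambda)=\lambda^2-h-\frac T{2\pi}\int_{-\infty}^\infty\frac{2c\,\ln(1+e^{-\varepsilon(\mu)/T})}{c^2+(\lambda-\mu)^2}\,d\mu,\qquad
\vartheta=\frac1{1+e^{\varepsilon/T}}. \tag{1.1}
$$

Kojima, Korepin and Slavnov [2, 3] represented the correlation function as

$$
\langle\Psi(0,0)\Psi^\dagger(x,t)\rangle_T=\mathrm{const}\cdot e^{-iht}\,(0|\mathcal B|0). \tag{1.2}
$$

Here $\mathcal B$ is a first minor of a Fredholm determinant $\det(I+\widetilde V)$. The mean value is taken over three commuting dual fields, on which $\widetilde V$ depends.

Slavnov [4] treated the dual fields as analytic functions and derived the exponential factor in the asymptotics of the determinant as $t\to\infty$ with $x/t$ fixed. Its and Slavnov [5] then used an operator-valued Riemann–Hilbert problem to find the power of $t$ in front of this factor. They proposed asymptotic formulas for $\mathcal B$ for $h<0$ and for $h>0$. They left the rigorous justification open, and their formulas contain undetermined functionals $C_\pm$ of the dual fields.

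The difficulty comes from terms of the kernel with arguments shifted by $\pm ic$. Much more is known without these terms. The case $c=\infty$ was analysed in [6]. Göhmann, Kozlowski and Minin [7] recently proved the leading asymptotics of the time-dependent generalized sine kernel determinant on the real line, including the constant, which contains the Barnes function. They impose conditions on winding numbers and on the exponent at the saddle point, and allow no real zeros of the symbol or two. Further developments are in [8–10]. For kernels with shifts, Its and Kozlowski [11] obtained rigorous results in the static case on an interval, where there is no saddle point.

Here we treat the kernel $\widetilde V$ itself at finite $c$. The main result is Theorem 6.1. It expands $\det(I+\widetilde V)$ and $\mathcal B$ to all orders, for any number of simple real zeros and with no condition on winding numbers. Each leading coefficient is an explicit factor times the square of a Fredholm determinant, or minor, independent of $t$. In particular, we prove asymptotic formulas of the form proposed in [5] and determine $C_\pm$.

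As in [4, 5], the dual fields are regarded as given analytic functions. We do not justify interchanging the limit $t\to\infty$ with the mean value in (1.2). That averaging is studied in [12].

Following the idea of [11], we divide out the determinant without shifts, so that only a $2\times2$ Riemann–Hilbert problem is needed. Real zeros are handled by adding point masses to the measure and continuing analytically in the positions of the zeros. The answer is a sum over contours, a form known for the static kernel without shifts [13].

## 2. The Fredholm determinant

Let $\lambda_0=x/2t$ be fixed, and put $\tau(\lambda)=it(\lambda-\lambda_0)^2-it\lambda_0^2$. The operator $\widetilde V$ acts on the real axis with the kernel [3, 4]

$$
\widetilde V(\lambda,\mu)=\frac1{\lambda-\mu}\int_{-\infty}^\infty\bigl(E_+(\lambda|u)E_-(\mu|u)-E_-(\lambda|u)E_+(\mu|u)\bigr)du. \tag{2.1}
$$

In terms of the dual fields $\psi,\phi_A,\phi_D$,

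$$
E_-(\lambda|u)=\frac{Z(u,\lambda)}{2\pi}\sqrt{Q(\lambda)},\qquad
E_+(\lambda|u)=E_-(\lambda|u)\frac{e^{\psi(u)+\tau(u)}}{Z(u,u)}\left(\frac{e^{-\phi_A(u)}}{u-\lambda+i0}+\frac{e^{-\phi_D(u)}}{u-\lambda-i0}\right),
$$

$$
Z(u,\lambda)=\frac{ic\,e^{-\phi_D(u)}}{\lambda-u+ic}+\frac{ic\,e^{-\phi_A(u)}}{u-\lambda+ic},\qquad
Q=qe^{-\tau},\qquad q=\vartheta\,e^{\phi_A+\phi_D-\psi}.
$$

Put $\bar E(\lambda)=\int E_+(\lambda|u)du$. The quantity $\mathcal B=\det(I+\widetilde V)\iint\hat b_{12}(u,v)\,du\,dv$ of [3] is

$$
\mathcal B=\det(I+\widetilde V)\left[\int\bar E\,(I+\widetilde V)^{-1}\bar E\,d\lambda-\int e^{\psi+\tau}du\right]. \tag{2.2}
$$

As a Fredholm minor, it is defined even when the determinant vanishes.

We use the notation

$$
f(u)=\frac1{Z(u,u)},\quad \alpha=fe^{-\phi_A},\quad\beta=fe^{-\phi_D},\quad p_+=\frac{\beta e^\psi}{f^2},\quad p_-=\frac{\alpha e^\psi}{f^2},
$$

$$
g_\pm=1-qp_\pm=1-\vartheta\bigl(1+e^{\pm(\phi_A-\phi_D)}\bigr).
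$$

The following assumptions hold throughout.

1. The functions $\psi,\phi_A,\phi_D,f$ are holomorphic and bounded in a strip around the real axis.
2. In this strip $\vartheta$ is holomorphic, has no zeros, and is $O(e^{-2\epsilon_0|\lambda|^2})$ for some $\epsilon_0>0$. The weight (1.1) has these properties in a narrow strip.
3. The zeros of $g_+$ on $[\lambda_0,\infty)$ and of $g_-$ on $(-\infty,\lambda_0]$ are simple and differ from $\lambda_0$. We denote them by $\Lambda_1,\dots,\Lambda_N$, where $N\ge0$.

We now define the objects entering the answer. Consider smooth graphs over the real axis which leave it only to bypass the points $\Lambda_j$. Let $\mathcal C_\emptyset$ pass above the zeros $\Lambda_j>\lambda_0$ and below the zeros $\Lambda_j<\lambda_0$. For $\mathcal I\subset\{1,\dots,N\}$, obtain $\mathcal C_{\mathcal I}$ by changing the side at each $\Lambda_j$ with $j\in\mathcal I$.

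Fix one such contour $\mathcal C$. Let $\ell_\pm=\ln g_\pm$ be continued along $\mathcal C$ from $\ell_\pm(\pm\infty)=0$ to $\lambda_0$. Put $\ell=\ell_+$ to the right of $\lambda_0$ and $\ell=-\ell_-$ to the left, and define

$$
\nu=-\frac{\ell_+(\lambda_0)+\ell_-(\lambda_0)}{2\pi i},\qquad
\delta(z)=\exp\left\{\frac1{2\pi i}\int_{\mathcal C}\frac{\ell(\lambda)\,d\lambda}{\lambda-z}\right\},
$$

$$
\mathcal E_1=-\frac1{2\pi i}\int_{\mathcal C}\ell'(\lambda)\ln|\lambda-\lambda_0|\,d\lambda,\qquad
\mathcal E_2=-\frac1{4\pi^2}\iint_{\mathcal C\times\mathcal C}\ell'(\lambda)\ell'(\mu)\ln|\lambda-\mu|\,d\lambda\,d\mu .
$$

Here $\ell'$ is the pointwise derivative. For non-real $z$, the symbol $\ln|z|$ in these integrals means the principal value of $\ln(z\,\mathrm{sign}\,\mathrm{Re}\,z)$. With $\arg(2it)=\pi/2$, set

$$
F(\mu)=(2\pi)^{\mu/2}(2it)^{-\mu^2/2}\exp\left\{\frac1{2\pi i}\int_{\mathcal C}\ell\Bigl(\tau'-\frac{q'}q\Bigr)d\lambda+2\mu\mathcal E_1+\mathcal E_2\right\}. \tag{2.3}
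$$

Next, take a small positively oriented circle around $\lambda_0$. Define a finite measure by $dm=ds/(2\pi i\,\delta)$ on this circle and by $dm=(\delta_-^{-1}-\delta_+^{-1})\,ds/2\pi i$ on the part of $\mathcal C$ outside it. For sectionally holomorphic functions, the subscripts $\pm$ denote boundary values from above and below. By Cauchy's formula, for $z\notin\mathcal C$ outside the circle,

$$
\frac1{\delta(z)}-1=\int\frac{dm(s)}{z-s},\qquad
\frac1{(z-\lambda_0)\delta(z)}=\int\frac{dm(s)}{(s-\lambda_0)(z-s)}. \tag{2.4}
$$

The shifts enter the answer through the kernel

$$
\mathcal K(z,w)=\frac{\alpha(z)\,\delta(z+ic)}{z-w+ic}+\frac{\beta(z)\,\delta(z-ic)}{z-w-ic}.
$$

We define $\Delta_0$ and $\Delta_1$ by the following Fredholm determinant with respect to $dm$:

$$
\det\Bigl(I-\mathcal K(z,w)+\gamma\,\frac{f(z)}{w-\lambda_0}\Bigr)=\Delta_0+\gamma\Delta_1 . \tag{2.5}
$$

These two numbers do not depend on $t$ or $\psi$. The quantities $\nu$, $F$, $\Delta_0$, $\Delta_1$ do not change when $\mathcal C$ is deformed without crossing a zero.

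## 3. Properties of the integral operators

We first replace $\psi(\lambda)$ by $\psi(\lambda)-\epsilon\lambda^2$, where $0<\epsilon\le\epsilon_0$. Then $p_\pm$ and $q$ all have Gaussian decay, while $g_\pm$, $\delta$, $\Delta_0$ and $\Delta_1$ are unchanged.

For fixed $t$, the determinant and $\mathcal B$ return to their original values as $\epsilon\to0$. To see this, put $\rho=1+|\lambda_0|+|\lambda|+|\mu|$. For $|\mathrm{Re}\,u|\le\rho$, let each $u$-contour run on its prescribed side of the axis at a distance of order $1/\rho$. Then continue it into the half-strips where $e^{\tau}$ decays. The $u$-integrals converge as $\epsilon\to0$ and are bounded by a power of $\rho$, uniformly in $\epsilon$. The decay of $q$ and Hadamard's inequality now give dominated convergence of the Fredholm series.

It is therefore enough to prove the expansions for $\epsilon>0$, with coefficients continuous at $\epsilon=0$ and remainders uniform in $\epsilon$. From now on $\epsilon>0$.

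Choose $\eta<c/6$ so small that assumptions 1 and 2 hold in $\mathbb S=\{|\mathrm{Im}\,z|<3\eta\}$, and that $g_\pm$ have no zeros other than the $\Lambda_j$ in their respective halves of $\mathbb S$. All jump contours below lie in $|\mathrm{Im}\,z|\le\eta$.

Take $\mathcal C=\mathcal C_\emptyset$. Let $L_\pm=\mathcal C\mp i\eta'$, with $\eta'>0$ so small that the $\Lambda_j$ lie outside the band between $L_+$ and $L_-$. Put $L=L_+\cup L_-$, and let $P=P_\pm=p_\pm e^\tau$ on $L_\pm$. Introduce the measures

$$
dP=\frac{P(u)\,du}{2\pi i}\ \text{ on }L,\qquad
dQ=\frac{Q(\lambda)\,d\lambda}{2\pi i}\ \text{ on }\mathcal C,\ \text{ plus masses }y_j\text{ at the points }\Lambda_j .
$$

The $y_j$ are auxiliary complex parameters. Define

$$
k(u,\lambda)=\frac1{u-\lambda}-r(u,\lambda),\qquad r(u,\lambda)=\frac{\alpha(u)}{u-\lambda+ic}+\frac{\beta(u)}{u-\lambda-ic},
$$

$$
\mathcal D(\gamma;y)=\det\bigl(I-kk^T+\gamma f\otimes f\bigr).
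$$

Here $u$ is always integrated with $dP$ and $\lambda$ with $dQ$. The kernels are smooth and the measures have Gaussian decay, so the operators are trace class.

We also work with pairs of functions, the first on $L$ and the second on the support of $dQ$. On such pairs we use the bilinear form $\langle\cdot,\cdot\rangle$ given by $dP\oplus dQ$, and the operator

$$
K_0=\begin{pmatrix}0&k_0\\k_0^T&0\end{pmatrix},\qquad k_0(u,\lambda)=\frac1{u-\lambda},\qquad \mathcal D_0=\det(I-K_0).
$$

**Lemma 3.1.** *One has*

$$
\mathcal D(\gamma;0)=\det(I+\widetilde V)-\frac{\gamma}{2\pi i}\,\mathcal B. \tag{3.1}
$$

*For any $y$ and $y^*$, one has $\mathcal D(\gamma;y)=\det(I-K_0+W)$, where the right-hand side is computed with the masses $y^*$ and*

$$
W=\begin{pmatrix}\gamma f\otimes f-\sum_j(y_j-y_j^*)\,k(\cdot,\Lambda_j)\otimes k(\cdot,\Lambda_j)&r\\ r^T&0\end{pmatrix}. \tag{3.2}
$$

*Proof.* Partial fractions give $f(u)Z(u,\lambda)=(u-\lambda)k(u,\lambda)$. Substituting this into (2.1) and deforming the contours, we find

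$$
\widetilde V(\lambda,\mu)=-\frac{\sqrt{Q(\lambda)}\sqrt{Q(\mu)}}{2\pi i}\int k(u,\lambda)k(u,\mu)\,dP(u),\qquad \bar E=i\sqrt Q\;k^Tf .
$$

Thus for $y=0$ we have $\det(I+\widetilde V)=\det(I-k^Tk)=\det(I-kk^T)$. The bracket in (2.2) equals $-2\pi i\langle f,(I-kk^T)^{-1}f\rangle$. This gives (3.1). The second statement is the Schur complement formula, since $kk^T$ is linear in the measure $dQ$. ∎

The operator $K_0$ is integrable in the sense of [14]. Orient all contours from left to right, and let $\sigma_+$ and $\sigma_-$ be the matrix units $e_{12}$ and $e_{21}$. The associated Riemann–Hilbert problem asks for a sectionally meromorphic $2\times2$ matrix $\chi$, with poles only at the $\Lambda_j$, such that $\chi(\infty)=I$ and

$$
\chi_+=\chi_-(I+P\sigma_+)\ \text{on }L,\qquad
\chi_+=\chi_-(I-Q\sigma_-)\ \text{on }\mathcal C,\qquad
\chi\Bigl(I-\frac{y_j\sigma_-}{z-\Lambda_j}\Bigr)\ \text{is regular at }\Lambda_j. \tag{3.3}
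$$

By Liouville's theorem, $\det\chi=1$. Introduce the pairs $\mathbf c^1_z=((z-u)^{-1},0)$ and $\mathbf c^2_z=(0,(z-\lambda)^{-1})$.

**Lemma 3.2.** *If (3.3) is solvable, then $\mathcal D_0\neq0$. The functions $S_{ab}(z,w)=\langle\mathbf c^a_z,(I-K_0)^{-1}\mathbf c^b_w\rangle$ are given by*

$$
S_{1b}=X_{b2},\qquad S_{2b}=-X_{b1},\qquad X(z,w)=\frac{\chi(w)^{-1}\chi(z)-I}{z-w}. \tag{3.4}
$$

*If a dot denotes a variation of the weights and masses, then*

$$
(\ln\mathcal D_0)^{\displaystyle\cdot}=\int(\chi^{-1}\chi')_{21}\,d\dot P-\int(\chi^{-1}\chi')_{12}\,d\dot Q. \tag{3.5}
$$

*Proof.* To a pair $\mathbf v$ associate the row $(\langle\mathbf c_z^2,\mathbf v\rangle,-\langle\mathbf c_z^1,\mathbf v\rangle)$. If $\mathbf v=K_0\mathbf v$, this row satisfies (3.3) and vanishes at infinity. Its product with $\chi^{-1}$ is entire, hence zero, and so $\mathbf v=0$.

Now consider row $b$ of $\chi(w)^{-1}\chi(z)/(w-z)$ as a function of $z$. It satisfies (3.3), vanishes at infinity, and has one extra pole at $w$. Restrict its first entry to $L$ and its second to the support of $dQ$, obtaining a pair $\mathbf v$. Cauchy's formula shows that row $b$ of $-X$ is the row associated with $\mathbf v$. Hence $(I-K_0)\mathbf v=\mathbf c^b_w$, and (3.4) follows.

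Finally, the variation of $\ln\mathcal D_0$ is minus the integral of the diagonal of the resolvent kernel against the variation of the measure. This diagonal equals $S_{22}(u,u)$ on $L$ and $S_{11}(\lambda,\lambda)$ on the support of $dQ$. This gives (3.5). ∎

To include the perturbation $W$, let $\mathcal X$ consist of two copies of $\mathbb S$ and $N$ extra points. Since $k(\cdot,\Lambda_j)=-r(\cdot,\Lambda_j)-\mathbf c^1_{\Lambda_j}$, we regard $k(\cdot,\Lambda_j)$ as the function on $\mathcal X$ equal to $-r(\cdot,\Lambda_j)$ on the first strip, to $-1$ at the $j$-th extra point, and to zero elsewhere. The other terms of (3.2) are extended by zero to the extra points. Then $W$ is a bounded kernel on $\mathcal X\times\mathcal X$, holomorphic on the strips.

Let $M$ be a finite measure on $\mathcal X\times\mathcal X$ whose strip variables are confined to $|\mathrm{Im}\,s|\le2\eta$. We say that $M$ *represents* $S$ if, for $|\mathrm{Im}\,z|,|\mathrm{Im}\,w|>2\eta$,

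$$
S_{ab}(z,w)=\int\frac{dM_{ab}(s,s')}{(z-s)(w-s')}. \tag{3.6}
$$

We require the same identity when one or both variables of $M$ are extra points. For the $j$-th extra point, the index of $S$ is $1$, its argument is $\Lambda_j$, and the corresponding Cauchy factor is omitted.

**Lemma 3.3.** *If $M$ represents $S$, then*

$$
\frac{\det(I-K_0+W)}{\mathcal D_0}=\sum_{n\ge0}\frac1{n!}\int\det_{1\le a,b\le n}\bigl[W(s_a',s_b)\bigr]\prod_{a=1}^n dM(s_a,s_a'). \tag{3.7}
$$

*The series is an entire function of $M$ in the total variation norm, bounded on bounded sets.*

*Proof.* By Hadamard's inequality, the $n$-th term is at most $n^{n/2}(\|W\|_\infty\|M\|)^n/n!$. This proves the last statement.

To prove (3.7), first multiply $W$ by $e^{-\epsilon's^2}$ in each strip variable. Cauchy's formula on the lines $\mathrm{Im}\,z=\pm5\eta/2$ writes the operator as an absolutely convergent superposition of rank one operators $\mathbf c_z\otimes\mathbf c_w$ with coefficients $W(z,w)$. The $n$-th term of $\det(I+(I-K_0)^{-1}W)$ is therefore the integral of

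$$
\frac1{n!}\prod_aW(z_a,w_a)\,\det[S(w_a,z_b)].
$$

Inserting (3.6) and evaluating the contour integrals gives (3.7). Dominated convergence removes $\epsilon'$ on both sides. ∎

## 4. Asymptotic solution of the Riemann–Hilbert problem

In this section $\nu$, $\delta$ and $F$ refer to $\mathcal C_\emptyset$, and $\nu$ is not a positive integer. We take the masses

$$
y_j^*=\pm\frac{Q(\Lambda_j)}{g_\pm'(\Lambda_j)}\qquad\text{for }\ \Lambda_j\gtrless\lambda_0, \tag{4.1}
$$

and write $\xi=z-\lambda_0$ and $\kappa=e^{\tau(\lambda_0)}(2t)^{-\nu}$.

**Lemma 4.1.** *For large $t$, problem (3.3) with $y=y^*$ is solvable. For $|\mathrm{Im}\,z|>\eta$,*

$$
\chi=\kappa^{\sigma_3/2}R\,\delta^{\sigma_3}\kappa^{-\sigma_3/2},\qquad
R\simeq I+\sum_{n\ge1}(2t)^{-n/2}\sum_{l=1}^n\frac{R_{n,l}}{\xi^l}. \tag{4.2}
$$

*The same formula gives the second column of $\chi$ near each $\Lambda_j$. For every $n_0$, the remainder in $R$ after the terms with $n<n_0$ is the Cauchy transform of a measure in $|\mathrm{Im}\,z|\le\eta$, each of whose absolute moments is $O(t^{-n_0/4})$. The support of this measure stays away from the $\Lambda_j$.*

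*The matrix $R_{n,l}$ is a polynomial in $\ln t$ of degree at most $n-l$. It is diagonal for even $n$ and off-diagonal for odd $n$. Moreover,*

$$
(R_{1,1})_{12}=b:=\frac{\sqrt{2\pi}\,e^{i\pi/4-i\pi\nu/2}}{\Gamma(-\nu)}\,\frac{e^{2\mathcal E_1}}{q(\lambda_0)},\qquad
\mathrm{tr}(\sigma_3R_{2,2})=-i\nu^2. \tag{4.3}
$$

*Proof.* We use the method of Deift and Zhou [15], with a local solution whose parameters depend on $z$, as in [16, 7].

Move $L_\pm$ onto $\mathcal C$. With $\widetilde P=(p_++p_--qp_+p_-)e^\tau=(1-g_+g_-)/Q$, the total jump is

$$
J=(I+P_+\sigma_+)(I-Q\sigma_-)(I+P_-\sigma_+)=\begin{pmatrix}g_+&\widetilde P\\-Q&g_-\end{pmatrix}. \tag{4.4}
$$

To the right and to the left of $\lambda_0$, respectively, we factor it as

$$
J=\Bigl(I-\frac Q{g_+}\sigma_-\Bigr)g_+^{\sigma_3}\Bigl(I+\frac{\widetilde P}{g_+}\sigma_+\Bigr),\qquad
J=\Bigl(I+\frac{\widetilde P}{g_-}\sigma_+\Bigr)g_-^{-\sigma_3}\Bigl(I-\frac Q{g_-}\sigma_-\Bigr). \tag{4.5}
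$$

Move the first factors down and the last factors up. They are placed on four curves which leave $\lambda_0$ at the angles $\pm\pi/4,\pm3\pi/4$ and continue along $\mathrm{Im}\,z=\pm\eta$. Call the union of these curves $\Sigma$, and call the new unknown $\Phi$.

Only lower triangular factors cross the points $\Lambda_j$. Near such a point, $\Phi=\chi(I\mp Q\sigma_-/g_\pm)$, which is regular by (4.1). Thus $\Phi$ has no poles. Its jump on $\mathcal C$ is $e^{\ell\sigma_3}$.

Near $\lambda_0$ put $\nu(z)=-(\ell_+(z)+\ell_-(z))/2\pi i$. Choose a small fixed disk $U$ centred at $\lambda_0$, on whose closure $|\nu(z)-\nu|<1/4$ and $\nu(z)$ is not a positive integer. The function

$$
\delta_0(z)=\delta(z)\,\xi^{-\nu(z)}e^{\mp\ell_+(z)/2},\qquad \pm\mathrm{Im}\,z>0,
$$

has no jump in $U$ and has a bounded logarithm. Hence it is holomorphic and nonzero there. Integration by parts gives

$$
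\ln(\delta_+\delta_-)(\lambda)=2\nu\ln|\lambda-\lambda_0|-\frac1{\pi i}\int_{\mathcal C}\ell'(\mu)\ln|\lambda-\mu|\,d\mu, \tag{4.6}
$$

so $\delta_0(\lambda_0)^2=e^{2\mathcal E_1}$.

Let $\Omega=Ye^{\Theta\sigma_3}$ be the matrix of Appendix A, taken at $\zeta=\sqrt{2t}\,\xi$ with parameters $\ell_\pm(z)$. Put

$$
E=\bigl(\delta_0\,q^{-1/2}(2t)^{(\nu-\nu(z))/2}\bigr)^{\sigma_3},
$$

and define $R$ by

$$
\Phi=\kappa^{\sigma_3/2}R\,\delta^{\sigma_3}\kappa^{-\sigma_3/2}\ \text{ outside }U,\qquad
\Phi=\kappa^{\sigma_3/2}R\,E\,\Omega\,Q^{\sigma_3/2}\ \text{ in }U. \tag{4.7}
$$

Then $R$ has jumps only on $\Sigma\setminus U$ and on $\partial U$. On $\Sigma\setminus U$ the jump is $I+O(e^{-c_1t(1+|z|)})$ with $c_1>0$. On the circle, $R^{\rm out}=R^{\rm in}v$, where

$$
v=EYE^{-1}\simeq I+\sum_{n\ge1}(2t)^{-n/2}\frac{v_n(z)}{\xi^n},\qquad v_n=EY_nE^{-1}.
$$

The $n$-th term is $O(t^{-n/4})$. The small norm theory gives a solution $R=I+O(t^{-1/4})$. Reversing the transformations solves (3.3).

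The coefficients of the expansion are found recursively from

$$
R_n^{\rm out}-R_n^{\rm in}=\sum_{j=1}^nR^{\rm in}_{n-j}\,v_j\,\xi^{-j},\qquad R_0^{\rm in}=I.
$$

Thus $R_n^{\rm out}$ is the principal part of the right-hand side at $\lambda_0$. The sums over $n<n_0$ satisfy the jump conditions up to $O(t^{-n_0/4})$. Applying the small norm theory to the ratio of $R$ and these sums gives the stated remainder.

The coefficient of $\xi^l$ in $v_j\xi^{-j}$ has degree at most $j+l$ in $\ln t$. By induction, the coefficient of $\xi^l$ in $R_n^{\rm in}$ or $R_n^{\rm out}$ has degree at most $n+l$. The parity property is inherited from the $Y_n$. Finally, $R_{1,1}=v_1(\lambda_0)$ and $R_{2,2}=v_2(\lambda_0)$, so (4.3) follows from (A.3). ∎

These estimates are uniform in $\epsilon$ and under small changes of the data. They do not use the fact that the $\Lambda_j$ are real. The coefficients $R_{n,l}$ depend on $\epsilon$ only through Taylor coefficients of $q$ at $\lambda_0$.

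**Lemma 4.2.** *For $y=y^*$ there is a constant $C$ such that*

$$
\mathcal D_0\simeq C\,F(\nu)\Bigl(1+\sum_{n\ge1}t^{-n}\pi^0_n(\ln t)\Bigr), \tag{4.8}
$$

*where $\pi_n^0$ is a polynomial of degree at most $2n$. If $N=0$, then $C=G(1-\nu)$, where $G$ is the Barnes function.*

*Proof.* Put $d\omega=(\chi^{-1}\chi')_{21}dP+(\chi^{-1}\chi')_{12}dQ$. Comparing jumps and residues with the help of (3.3) gives

$$
\tfrac12\mathrm{tr}(\sigma_3\chi^{-1}\chi')(z)=\int\frac{d\omega(s)}{z-s}.
$$

The left-hand side is $O(z^{-2})$, so $\int d\omega=0$. The masses (4.1) depend on $t$ in the same way as $Q$. Hence (3.5) gives $\partial_t\ln\mathcal D_0=i\int(s-\lambda_0)^2d\omega(s)$.

Write $R=I+R^{(1)}/\xi+R^{(2)}/\xi^2+\dots$ as $\xi\to i\infty$. The matrix $R^{(1)}$ is traceless, so its square is scalar. Comparing the coefficients of $\xi^{-3}$, we obtain

$$
\partial_t\ln\mathcal D_0=\frac1\pi\int_{\mathcal C}(\lambda-\lambda_0)\ell\,d\lambda-i\,\mathrm{tr}(\sigma_3R^{(2)})
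\simeq\partial_t\ln F(\nu)-i\sum_{n\ge1}\frac{\mathrm{tr}(\sigma_3R_{2n+2,2})}{(2t)^{n+1}}.
$$

Integration in $t$ gives (4.8). The constant is computed in Appendix B. ∎

The value $G(1-\nu)$ is due to [7]; see also [9]. We include a proof because we need it without the restriction $|\mathrm{Re}\,\nu|<1/2$, without winding conditions, and for complex $\vartheta$.

We now restore the shifts and remove the masses. The function $\mathcal D(\gamma;y)$ has degree at most one in $\gamma$ and in each $y_j$. Taylor's formula therefore gives

$$
\mathcal D(\gamma;0)=\sum_{\mathcal I}\mathcal T_{\mathcal I}(\gamma),\qquad
\mathcal T_{\mathcal I}(\gamma)=\prod_{j\in\mathcal I}\Bigl(-y_j^*\frac\partial{\partial y_j}\Bigr)\mathcal D(\gamma;y)\Big|_{y=y^*}. \tag{4.9}
$$

**Lemma 4.3.** *One has*

$$
\mathcal T_{\mathcal I}=\mathcal D_0\prod_{j\in\mathcal I}(\kappa y_j^*)\,\bigl(A_{\mathcal I}+\kappa\gamma B_{\mathcal I}\bigr).
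$$

*The functions $A_{\mathcal I}$ and $B_{\mathcal I}$ have complete expansions in the powers $(2t)^{-n/2}$, $n\ge0$. Their coefficients are polynomials in $\ln t$ of degree at most $\max(n-1,0)$. Only even $n$ occur in $A_\emptyset$, and only odd $n$ occur in $B_\emptyset$. The leading terms of $A_\emptyset$ and $B_\emptyset$ are $\Delta_0^2$ and $-(2t)^{-1/2}\,b\,\Delta_1^2$, respectively.*

*Proof.* Let $\hat X$ and $\hat S$ be obtained from (3.4) by replacing $\chi$ with $\hat\chi=R\delta^{\sigma_3}$. Then $S_{11}=\kappa\hat S_{11}$ and $S_{22}=\kappa^{-1}\hat S_{22}$, while the other two blocks are unchanged. In (3.7) these factors can be transferred to $W$. Their only effect is to multiply $\gamma$ and each $y_j-y_j^*$ by $\kappa$. This gives the stated form, once we construct a measure representing $\hat S$.

Consider the Cauchy transforms of two finite measures supported in a strip. Their product is integrable on the boundary of any wider strip, with norm bounded by a constant times the product of the total variations. By Cauchy's formula, outside the wider strip the product is the Cauchy transform of these boundary values. The same argument applies to $\delta^{\pm1}-1\mp\ln\delta=O(\ln^2\delta)$.

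It follows that $\hat\chi(z)=I+\int d\mu(s)/(z-s)$, where the matrix measure $\mu$ inherits the expansion (4.2) in total variation norm. The entries of $\hat\chi^{-1}$ are, up to sign, entries of $\hat\chi$. We have

$$
\hat X(z,w)=-\int\frac1{z-s}\,\frac{\hat\chi(w)^{-1}}{w-s}\,d\mu(s),
$$

and we apply the product argument once more in the variable $w$. The components at the extra points are treated in the same way, since they involve only the second column of $\chi$ near the $\Lambda_j$.

We obtain a measure representing $\hat S$, with an expansion of the stated type in total variation norm. Lemma 3.3 transfers this expansion to $A_{\mathcal I}$ and $B_{\mathcal I}$.

Changing the sign of $(2t)^{-1/2}$ in the formal series conjugates $R$ by $\sigma_3$. This is equivalent to $\kappa\to-\kappa$, which proves the statement on parity.

It remains to find the leading terms. At order zero, $\hat S_{11}=\hat S_{22}=0$, and (2.4) gives

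$$
\hat S_{21}(z,w)=\hat S_{12}(w,z)=\frac{1-\delta(z)/\delta(w)}{z-w}=-\delta(z)\int\frac{dm(s)}{(z-s)(w-s)}.
$$

At the next order,

$$
\hat S_{11}(z,w)=-\frac{(2t)^{-1/2}\,b}{(z-\lambda_0)\delta(z)\,(w-\lambda_0)\delta(w)}. \tag{4.10}
$$

Set $y=y^*$ and scale $W$ by a small parameter. Then the logarithm of (3.7) is $\sum_n(-1)^{n-1}\mathrm{tr}(W\hat S)^n/n$, with products taken through the representing measure. Identities between the resulting determinants extend to all values of the parameter, since both sides are entire.

At order zero the product $r\hat S_{21}$ sends the function $(w-\cdot)^{-1}$ to

$$
\alpha(z)\hat S_{21}(z+ic,w)+\beta(z)\hat S_{21}(z-ic,w)=-\int\frac{\mathcal K(z,s)\,dm(s)}{w-s}.
$$

Hence $r\hat S_{21}=-\mathcal K$. For $\gamma=0$ the operator $W\hat S$ is block diagonal, with blocks $r\hat S_{21}$ and $r^T\hat S_{12}$. By transposition, their powers have equal traces. So $A_\emptyset$ begins with $\Delta_0^2$.

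The coefficient of $\kappa\gamma$ in the logarithm is $\sum_n(-1)^n\langle\mathbf f,\hat S(W\hat S)^n\mathbf f\rangle$, where $\mathbf f=(f,0)$ and $W$ is taken at $\gamma=0$. To leading order, every contributing product contains $\hat S_{11}$ once and does not contain $\hat S_{22}$. Summing the factors on both sides of $\hat S_{11}$ gives $\langle\tilde f,\hat S_{11}\tilde f\rangle$, with $\tilde f=(I-\mathcal K)^{-1}f$. By (4.10), (2.4) and (2.5), this equals

$$
-(2t)^{-1/2}\,b\left(\int\frac{\tilde f(s)\,dm(s)}{s-\lambda_0}\right)^2=-(2t)^{-1/2}\,b\,\frac{\Delta_1^2}{\Delta_0^2}.
$$

Multiplication by $\Delta_0^2$ gives the leading term of $B_\emptyset$. ∎

## 5. Asymptotics in the absence of real zeros

For $N=0$ the contour is the real axis, and (4.9) has one term.

**Theorem 5.1.** *Let $N=0$ and $\nu\notin\{1,2,\dots\}$. Then, as $t\to\infty$,*

$$
\det(I+\widetilde V)\simeq F(\nu)\Bigl[G(1-\nu)\Delta_0^2+\sum_{n\ge1}\frac{\pi_n(\ln t)}{t^n}\Bigr], \tag{5.1}
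$$

$$
\mathcal B\simeq-\frac{2\pi e^{\tau(\lambda_0)}}{q(\lambda_0)}\,F(\nu+1)\Bigl[G(-\nu)\Delta_1^2+\sum_{n\ge1}\frac{\tilde\pi_n(\ln t)}{t^n}\Bigr], \tag{5.2}
$$

*where $\pi_n$ and $\tilde\pi_n$ are polynomials of degree at most $2n$.*

*Proof.* By (3.1) and Lemma 4.3, $\det(I+\widetilde V)=\mathcal D_0A_\emptyset$ and $\mathcal B=-2\pi i\,\kappa\mathcal D_0B_\emptyset$. Substitute (4.8). For (5.2), use $G(1-\nu)=\Gamma(-\nu)G(-\nu)$ together with (2.3) and (4.3), which give

$$
(2t)^{-\nu-1/2}\,b\,q(\lambda_0)\,G(1-\nu)F(\nu)=i\,G(-\nu)F(\nu+1).
$$

The coefficients are continuous at $\epsilon=0$ and the remainders are uniform, so we may let $\epsilon\to0$. ∎

Let us compare this with earlier formulas. The part of the exponential in (2.3) which depends on $t$ and $\psi$ is

$$
\exp\left\{\frac1{2\pi}\int_{-\infty}^\infty\bigl(|x-2\lambda t|-i\,\mathrm{sign}(\lambda-\lambda_0)\psi'(\lambda)\bigr)\ln g_{\mathrm{sign}(\lambda-\lambda_0)}(\lambda)\,d\lambda\right\}.
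$$

This is the factor found in [4]. The remainder in the logarithm of the determinant, given there as $O(1)$, also contains the term $-\frac12\nu^2\ln t$.

The leading term of (5.2) is the formula proposed in [5] for $h<0$. The shifted saddle point used there changes the expression only by a factor $1+O(t^{-1}\ln t)$. With $q_0=\vartheta e^{\phi_A+\phi_D}$, the functional left undetermined in [5] is

$$
C_-=-\frac{(2\pi)^{(\nu+3)/2}\,G(-\nu)\,\Delta_1^2}{q_0(\lambda_0)}
\exp\left\{-\frac{i\pi(\nu+1)^2}4-\frac1{2\pi i}\int_{-\infty}^\infty\ell\,\frac{q_0'}{q_0}\,d\lambda+2(\nu+1)\mathcal E_1+\mathcal E_2\right\}.
$$

Whenever $C_-\ne0$, the relative error is $O(t^{-1}\ln^2t)$, as predicted in [5].

As $c\to\infty$ with the other data fixed, $\mathcal K=O(1/c)$ and $\Delta_0\to1$. The leading term of (5.1) then takes the form obtained in [7] for the kernel without shifts. If the dual fields are also set to zero, (2.4) gives $\Delta_1\to1/2$.

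## 6. General formula for the asymptotics

For positive chemical potential the functions $g_\pm$ can have real zeros. For example, $g_\pm=\tanh(\varepsilon/2T)$ when $\phi_A=\phi_D$.

We mark the quantities attached to $\mathcal C_{\mathcal I}$ by the label $\mathcal I$. Changing the side at $\Lambda_j$ subtracts $2\pi i$ from $\ell_\pm$ between $\Lambda_j$ and $\lambda_0$. Therefore

$$
\nu_{\mathcal I}=\nu_\emptyset+|\mathcal I|,\qquad
\frac1{2\pi i}\int_{\mathcal C_{\mathcal I}}\ell\tau'd\lambda=\frac1{2\pi i}\int_{\mathcal C_\emptyset}\ell\tau'd\lambda+\sum_{j\in\mathcal I}\bigl(\tau(\lambda_0)-\tau(\Lambda_j)\bigr). \tag{6.1}
$$

**Theorem 6.1.** *Under assumptions 1–3, for any $c>0$ and as $t\to\infty$,*

$$
\det(I+\widetilde V)\simeq\sum_{\mathcal I\subset\{1,\dots,N\}}F_{\mathcal I}(\nu_{\mathcal I})\Bigl[G(1-\nu_{\mathcal I})\,\Delta_{0,\mathcal I}^2+\sum_{n\ge1}\frac{\pi_{n,\mathcal I}(\ln t)}{t^n}\Bigr], \tag{6.2}
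$$

$$
\mathcal B\simeq-\frac{2\pi e^{\tau(\lambda_0)}}{q(\lambda_0)}\sum_{\mathcal I\subset\{1,\dots,N\}}F_{\mathcal I}(\nu_{\mathcal I}+1)\Bigl[G(-\nu_{\mathcal I})\,\Delta_{1,\mathcal I}^2+\sum_{n\ge1}\frac{\tilde\pi_{n,\mathcal I}(\ln t)}{t^n}\Bigr]. \tag{6.3}
$$

*The polynomials $\pi_{n,\mathcal I}$ and $\tilde\pi_{n,\mathcal I}$ have degree at most $2n$. For every $n_0\ge1$, these formulas become equalities if each series is truncated to $n<n_0$ and $O(t^{-n_0}\ln^{2n_0}t)$ is added inside each bracket. There is no restriction on the numbers $\nu_{\mathcal I}$.*

*Proof.* We show that the term $\mathcal T_{\mathcal I}$ of (4.9) gives the terms with label $\mathcal I$ in (6.2) and (6.3).

Put $\Lambda_0=\lambda_0$. Choose functions $\theta_0,\dots,\theta_N$, each a polynomial times a Gaussian, such that $\theta_j(\Lambda_j)=1$ and $\theta_j(\Lambda_l)=0$ for $l\neq j$. Replace $\vartheta$ by

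$$
\vartheta\exp\Bigl\{\sum_{j=0}^Na_j\theta_j\Bigr\},
$$

where $a=(a_0,\dots,a_N)$ lies in a small polydisk. Keep the contours fixed.

The zeros $\Lambda_j(a)$ are holomorphic in $a$. At $a=0$ the matrix $(\partial\Lambda_j/\partial a_l)_{j,l\ge1}$ is diagonal with entries $1/g_\pm'(\Lambda_j)$, so the zeros can be moved independently. The exponent $\nu_\emptyset$ is a nonconstant function of $a_0$ alone. After shrinking the polydisk, it is not an integer for $a_0\ne0$. For every $t$, the quantities $\mathcal T_{\mathcal I}$, $F_{\mathcal I}^{\pm1}$, $\Delta_{0,\mathcal I}$ and $\Delta_{1,\mathcal I}$ are holomorphic in the whole polydisk.

Consider the ratios

$$
\frac{\mathcal T_{\mathcal I}(0)}{F_{\mathcal I}(\nu_{\mathcal I})},\qquad
\frac{i\,q(\lambda_0)\,\partial_\gamma\mathcal T_{\mathcal I}}{e^{\tau(\lambda_0)}F_{\mathcal I}(\nu_{\mathcal I}+1)}. \tag{6.4}
$$

For $a_0\neq0$, Lemmas 4.2 and 4.3 and formula (6.1) expand them in decreasing integer powers of $t^{1/2}$, with coefficients polynomial in $\ln t$. A priori these expansions begin with $t^{|\mathcal I|^2/2}$ and $t^{(|\mathcal I|+1)^2/2}$. They are locally uniform in $a$, so their coefficients are holomorphic for $a_0\ne0$.

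Fix $\mathcal I$. There is a nonempty open set of parameters, with $a_0\ne0$, on which $\mathrm{Re}\,\tau(\Lambda_j(a))$ is negative for $j\in\mathcal I$ and positive for $j\notin\mathcal I$. For such $a$ there are no real zeros, and the real axis can be deformed into $\mathcal C_{\mathcal I}$ without crossing a zero. Hence Theorem 5.1 applies, with the quantities attached to $\mathcal C_{\mathcal I}$. By (6.1), all other terms of (4.9) are exponentially small compared with $F_{\mathcal I}$.

Asymptotic expansions are unique. On this open set, therefore, the expansions of (6.4) have the form of the brackets in (6.2) and (6.3). This means that:

- the coefficients of all positive powers and all non-integer powers of $t$ vanish;
- the coefficient of $t^{-n}\ln^lt$ vanishes for $l>2n$;
- the constant terms have the stated values.

Each of these statements is an identity between holomorphic functions of $a$. So it holds throughout the connected set $a_0\neq0$.

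The same argument with $r=0$, $\gamma=0$ and $\mathcal I=\emptyset$ shows that $C=G(1-\nu_\emptyset)$ in (4.8) also for $N>0$. In particular $C$ does not depend on $\epsilon$, and all remainders are uniform in $\epsilon$.

Finally, set $a_1=\dots=a_N=0$ and average (6.4) over a small circle in the $a_0$-plane. By the mean value property, we obtain expansions of the same form at $a=0$, with the stated constant terms. Letting $\epsilon\to0$ and using (3.1) completes the proof. ∎

Since $\tau$ is imaginary on the real axis, all $2^N$ prefactors have the same exponential rate. They differ by oscillations and by powers of $t$.

The case $h>0$ considered in [5] has $N=2$ and $\Lambda_1<\Lambda_2<\lambda_0$. Suppose that $\vartheta$ and $\phi_A-\phi_D$ are real on the axis. Then $\hat\nu=\nu_{\{1\}}=\nu_\emptyset+1$ is purely imaginary. By (6.1) and its analogue for $\psi$, the leading part of the term $\mathcal I=\emptyset$ in (6.3) is

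$$
C_+\,(2t)^{-\hat\nu^2/2}\,e^{\psi(\Lambda_1)+\tau(\Lambda_1)}\exp\left\{\frac1{2\pi i}\int_{\mathcal C_{\{1\}}}\ell\,(\tau'+\psi')\,d\lambda\right\}.
$$

Here $C_+$ is given by the expression for $C_-$ in Section 5, with every quantity and integral taken on $\mathcal C_\emptyset$. This is the form proposed in [5]. The prefactors of the two terms with $|\mathcal I|=1$ are smaller by $t^{-1/2}$, so (6.3) also gives explicitly the correction which was estimated there as $O(t^{-1/2})$.

## Appendix A. The local solution

The parabolic cylinder functions satisfy [17, §9.24]

$$
D_\mu'+\tfrac z2D_\mu=\mu D_{\mu-1},\qquad D_\mu'-\tfrac z2D_\mu=-D_{\mu+1},
$$

$$
D_\mu(z)=e^{\mp i\pi\mu}D_\mu(-z)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{\mp i\pi(\mu+1)/2}D_{-\mu-1}(\pm iz),
$$

$$
D_\mu(z)\simeq z^\mu e^{-z^2/4}\Bigl(1-\frac{\mu(\mu-1)}{2z^2}+\dots\Bigr),\qquad|\arg z|<\frac{3\pi}4 .
$$

The last series is in powers of $z^{-2}$. It is locally uniform in $\mu$ and may be differentiated in $z$ and $\mu$.

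Given numbers $\ell_\pm$, put $g_\pm=e^{\ell_\pm}$ and $\nu=-(\ell_++\ell_-)/2\pi i$, and suppose that $\nu\notin\{1,2,\dots\}$. Define $d_\mu^\theta(\zeta)=e^{-i\theta\mu}D_\mu(e^{i\theta}\zeta)$ and

$$
b_1=\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{i\pi/4-i\pi\nu/2},\qquad
b_2=-\frac{\Gamma(1-\nu)}{\sqrt{2\pi}}e^{i\pi/4+i\pi\nu/2},\qquad b_1b_2=i\nu,
$$

$$
\Omega_u=\begin{pmatrix}d_\nu^{-\pi/4}&b_1d_{-\nu-1}^{-3\pi/4}\\ b_2d_{\nu-1}^{-\pi/4}&d_{-\nu}^{-3\pi/4}\end{pmatrix},\qquad
\Omega_d=\begin{pmatrix}d_\nu^{3\pi/4}&b_1d_{-\nu-1}^{\pi/4}\\ b_2d_{\nu-1}^{3\pi/4}&d_{-\nu}^{\pi/4}\end{pmatrix}.
$$

By the recurrence relations, both matrices solve

$$
\partial_\zeta\Omega=\mathcal A\,\Omega,\qquad \mathcal A=\tfrac{i\zeta}2\sigma_3-ib_1\sigma_++ib_2\sigma_- . \tag{A.1}
$$

So they differ by a constant right factor. The connection formulas, applied to the diagonal entries of $\Omega_u$, determine this factor:

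$$
\Omega_u\,e^{\ell_+\sigma_3/2}=\Omega_d\,e^{-\ell_+\sigma_3/2}\begin{pmatrix}g_+&1-g_+g_-\\-1&g_-\end{pmatrix}.
$$

The last matrix is (4.4) with $Q=1$.

Take $\Omega_ue^{\ell_+\sigma_3/2}$ in the upper half-plane and $\Omega_de^{-\ell_+\sigma_3/2}$ in the lower one. Move the triangular factors (4.5), with $Q=1$, to the four diagonal rays. The resulting matrix is $\Omega$.

In each of the six sectors, every column of $\Omega$ is a multiple of a column of $\Omega_u$ or $\Omega_d$ in which the argument of $D$ satisfies $|\arg|\le\pi/2$. Hence $\det\Omega=1$ and, uniformly in $\arg\zeta$,

$$
\Omega=Ye^{\Theta\sigma_3},\qquad\Theta=\frac{i\zeta^2}4+\nu\ln\zeta\pm\frac{\ell_+}2\quad(\pm\mathrm{Im}\,\zeta>0),\qquad Y\simeq I+\sum_{n\ge1}\frac{Y_n}{\zeta^n}. \tag{A.2}
$$

The matrices $Y_n$ are holomorphic in $\nu$. They are diagonal for even $n$ and off-diagonal for odd $n$, and

$$
Y_1=b_1\sigma_++b_2\sigma_-,\qquad Y_2=\tfrac i2\,\mathrm{diag}\bigl(-\nu(\nu-1),\ \nu(\nu+1)\bigr). \tag{A.3}
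$$

## Appendix B. The constant in Lemma 4.2

Let $N=0$, and fix $\epsilon>0$ and $q$. Call a pair $p_\pm$ *admissible* if it is holomorphic with Gaussian decay in a strip, the functions $g_\pm=1-qp_\pm$ have no zeros on their half-lines, and $\nu$ is not a positive integer. Lemmas 3.2 and 4.1 hold for all admissible pairs.

We first join the given pair to zero by a polygonal path of admissible pairs. The functions $(1-e^{s\ell_\pm})/q$, $0\le s\le1$, form a path in the space of continuous functions on the two half-lines which vanish at infinity. The condition $g_\pm\ne0$ is open in this space, and polynomials times a Gaussian are dense. So the path can be replaced by a polygonal one with admissible vertices. On the complex line containing an edge, $\nu$ is holomorphic near that edge. The points where it is a positive integer are therefore isolated and can be bypassed.

At $p_\pm=0$ we have $\mathcal D_0=G(1-\nu)F(\nu)=1$. It suffices to prove that, uniformly along the path,

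$$
(\ln\mathcal D_0)^{\displaystyle\cdot}=\bigl(\ln[G(1-\nu)F(\nu)]\bigr)^{\displaystyle\cdot}+o(1), \tag{B.1}
$$

where the dot denotes the derivative along the path.

**Change of factorization.** Formula (3.5) is an instance of the Malgrange form; see [18]. For a factorization $J=J_1J_2J_3$, put $\Pi_1=I$, $\Pi_2=J_1$ and $\Pi_3=J_1J_2$. Then

$$
\sum_j\mathrm{tr}\bigl[(\chi_-\Pi_j)^{-1}(\chi_-\Pi_j)'\dot J_jJ_j^{-1}\bigr]=\mathrm{tr}\bigl[\chi_-^{-1}\chi_-'\dot JJ^{-1}\bigr]+\sum_j\mathrm{tr}\bigl[\Pi_j^{-1}\Pi_j'\dot J_jJ_j^{-1}\bigr].
$$

For the factorization (4.4), the integral of the left-hand side is $2\pi i(\ln\mathcal D_0)^{\displaystyle\cdot}$, by (3.5).

For (4.4) and for both factorizations (4.5), only $j=3$ contributes to the last sum. For (4.4) it equals $\dot g_-(g_+Q'/Q-g_+')$. For each factorization (4.5) it equals the same expression plus $\dot\ell\,(Q'/Q-\ell')$. Moving the triangular terms to $\Sigma$, and writing $J_\Phi$ for the jump of $\Phi$, we get

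$$
2\pi i(\ln\mathcal D_0)^{\displaystyle\cdot}=\int_{\mathbb R}\dot\ell\Bigl(\ell'-\frac{Q'}Q\Bigr)d\lambda+\int_{\mathbb R\cup\Sigma}\mathrm{tr}\bigl[\Phi_-^{-1}\Phi_-'\dot J_\Phi J_\Phi^{-1}\bigr]dz. \tag{B.2}
$$

We split both integrals at $|\xi|=\varrho=t^{-1/4}$.

**The region $|\xi|>\varrho$.** The contribution of $\Sigma$ is smaller than any power of $t$. On the real axis the second integrand is

$$
\dot\ell\,\bigl[2\delta_-'/\delta_-+\mathrm{tr}(\sigma_3\widetilde R^{-1}\widetilde R')\bigr],
$$

where $\widetilde R=R$ outside $U$ and $\widetilde R=Rv$ inside $U$.

Both $R-I$ and $R'$ are $O(t^{-1/4})$. This holds up to $\partial U$, since the circle can be moved. The matrices $v^{\pm1}$ are bounded for $|\xi|>\varrho$. Since $Y_1$ is off-diagonal,

$$
\mathrm{tr}(\sigma_3v^{-1}v')=O\bigl(t^{1/2}|\zeta|^{-3}+|\zeta|^{-2}\ln t\bigr),
$$

and the integral of this term is $o(1)$. The region therefore contributes

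$$
\int_{|\xi|>\varrho}\dot\ell\,\Bigl(\tau'-\frac{q'}q+(\ln\delta_+\delta_-)'\Bigr)d\lambda+o(1).
$$

Integrate the last term by parts. Using (4.6) and the jump $-2\pi i\nu$ of $\ell$ at $\lambda_0$, we obtain

$$
\int_{|\xi|>\varrho}\dot\ell\Bigl(\tau'-\frac{q'}q\Bigr)d\lambda+4\pi i\,\nu\dot\nu\ln\varrho+2\pi i\,(2\nu\mathcal E_1+\mathcal E_2)^{\displaystyle\cdot}+o(1). \tag{B.3}
$$

**The region $|\xi|<\varrho$.** Substitute the second formula of (4.7) into (B.2). The derivative of $Q^{\sigma_3/2}$ cancels the term $-\dot\ell\,Q'/Q$. The term $\dot\ell\ell'$ contributes $O(\varrho)$. By (A.2), the derivative of $\Omega$ through its parameters $\ell_\pm(z)$ gives an integrand $O(\ln t)$, and so contributes $o(1)$.

The remaining integrand is the jump, across the six rays, of

$$
\mathrm{tr}\Bigl[\bigl((RE)^{-1}(RE)'+\sqrt{2t}\,\mathcal A\bigr)\dot\Omega\,\Omega^{-1}\Bigr].
$$

This function is holomorphic and bounded in each sector. By Cauchy's theorem, the integral of its jump equals minus its integral over the circle $|\xi|=\varrho$. The part containing $(RE)^{-1}(RE)'$ contributes $O(\varrho\ln^2t)$. For the other part, (A.1)–(A.3) give

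$$
\mathrm{tr}\bigl(\mathcal A\,\dot\Omega\,\Omega^{-1}\bigr)=i\zeta\dot\Theta+\frac{2\nu}\zeta\dot\Theta+\frac1\zeta\Bigl(\nu\dot\nu-\frac{\dot\nu}2+\nu\frac{\dot b_2}{b_2}\Bigr)+O\Bigl(\frac{\ln|\zeta|}{|\zeta|^2}\Bigr).
$$

The jump of $\dot\Theta$ on the real axis is $\dot\ell$, and $i\zeta\,d\zeta=\tau'dz$. So the first term contributes exactly $\int_{|\xi|<\varrho}\dot\ell\tau'd\lambda$. In the other terms we may evaluate the parameters at $\lambda_0$, with error $O(\varrho\ln t)$. The region therefore contributes

$$
\int_{|\xi|<\varrho}\dot\ell\,\tau'd\lambda-4\pi i\,\nu\dot\nu\ln(\sqrt{2t}\,\varrho)-2\pi i\Bigl(\nu\dot\nu-\frac{\dot\nu}2+\nu\frac{\dot b_2}{b_2}\Bigr)+o(1). \tag{B.4}
$$

The terms with $\ln\varrho$ cancel in the sum of (B.3) and (B.4). The standard formula

$$
\frac{d}{dz}\ln G(1+z)=\frac12\ln2\pi-\frac12-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}
$$

and the definition of $b_2$ give

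$$
-\nu\dot\nu+\frac{\dot\nu}2-\nu\frac{\dot b_2}{b_2}=\Bigl(\ln\bigl[(2\pi)^{\nu/2}e^{-i\pi\nu^2/4}G(1-\nu)\bigr]\Bigr)^{\displaystyle\cdot}.
$$

Comparison with (2.3) proves (B.1). Hence $C=G(1-\nu)$.
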